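\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bA{\mathbb{A}}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\bS{\mathbb{S}}
\def\bs{\mathbf{s}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cZ{\mathcal{Z}}
\def\fC{\mathfrak{C}}
\def\fc{\mathfrak{c}}
\def\Pic{\operatorname{Pic}}
\def\SWF{\operatorname{SWF}}
\def\ind{\operatorname{ind}}
\def\id{\operatorname{id}}

\begin{document}

\title[Gluing formula]{Gluing formula for the Bauer-Furuta invariant along arbitrary 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a Seiberg-Witten-Floer stable homotopy type for every closed spin-c 3-manifold $Y$, with no assumption on the first Chern class or on the cohomology ring. We prove a gluing formula which recovers the Bauer-Furuta invariant of a 4-manifold, over its whole Picard torus, from the relative invariant of the manifold cut along $Y$. The hypersurface $Y$ may be disconnected or non-separating, and the 4-manifold may have arbitrary boundary.
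\end{abstract}

\maketitle

\section{Main statements}

Bauer and Furuta \cite{BF} refined the Seiberg-Witten invariant of a closed spin-c 4-manifold $X$ to a $U(1)$-equivariant stable cohomotopy class $\Psi_X$ over the Picard torus $\Pic(X)=H^1(X;\R)/H^1(X;\Z)$. For a rational homology sphere $Y$, Manolescu \cite{Man1} defined a Floer homotopy type and relative invariants (see also \cite{Kha}). In \cite{Man2} he expressed the invariant of $X=X_1\cup_YX_2$ as a pairing of the invariants of the pieces.

For $b_1(Y)>0$ the known gluing formulas are partial. Building on \cite{KMa}, Sasahira \cite{Sas} treats a connected separating $Y$ whose first Chern class is torsion and whose triple cup product vanishes. His formula concerns the restriction of $\Psi_X$ to one point of $\Pic(X)$, and involves a subgroup of $H^1(Y;\Z)$ which must be chosen according to $X$. Khandhawit, Lin and Sasahira \cite{KLS1,KLS2} allow any connected separating $Y$. They require the image of $H^1(X_1;\R)$ in $H^1(Y;\R)$ to lie in that of $H^1(X_2;\R)$, and the remaining boundary to have $b_1=0$. They recover $\Psi_X$ only over the subtorus of classes vanishing on $Y$. Sasahira and Stoffregen \cite{SS} constructed a Floer homotopy type over $\Pic(Y)$ when the Chern class is torsion and the triple cup product vanishes, and left gluing open.

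In this paper we remove all of these restrictions. The Dirac operators parametrized by $\Pic(Y)$ need not have a spectral section, so one expects the Floer homotopy type to be a twisted spectrum in the sense of \cite{Dou,HM}. (A construction in that language has been announced by Behrens, Hedenlund and Kragh; we know of no written account.) We work instead with its pull-backs to all parameter spaces on which a spectral section exists. These include the Picard torus of any 4-manifold bounded by $Y$, which is enough for gluing.

The statements use the following terms, which are defined in Sections \ref{s:cat} and \ref{s:model}. Let $Z$ be a finite CW complex. A \emph{framed family} $(\Lambda,P)$ on $Y$ over $Z$ is a family $\Lambda$ of flat line bundles on $Y$ together with a spectral section $P$ of the twisted Dirac operators. We write $\fC(Z)$ for the category of direct systems in the $U(1)$-equivariant Spanier-Whitehead category over $Z$.

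\begin{thm}\label{t:swf}
Let $Y$ be a closed, oriented 3-manifold, possibly disconnected, and let $\fc$ be any spin-c structure on $Y$. Each framed family over $Z$ determines an object $\SWF(Y)=\SWF(Y,\fc;\Lambda,P)$ of $\fC(Z)$ with the following properties.
\begin{enumerate}
\item It commutes with pull-back in $Z$, and takes disjoint unions to smash products.
\item A change of the metric, of $P$, or of any other choice changes it only by a canonical isomorphism and a suspension by a complex virtual bundle.
\item If $Y$ is a rational homology sphere and $Z$ is a point, it is isomorphic to the homotopy type of \cite{Man1}, up to the normalizing shift used there.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:rel}
Let $X$ be a compact, oriented spin-c 4-manifold. The restriction to $\partial X$ of the Poincar\'e family over $\Pic(X)$ can be framed. For each framing there is a relative invariant
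\[
\psi_X:S^{\xi_X}\longrightarrow \SWF(\partial X)
\]
in $\fC(\Pic(X))$, where $\xi_X$ is the index bundle of the Dirac operators minus $\R^{b^+(X)}$. It is independent of the choices made on $X$ and multiplicative under disjoint union. If $X$ is closed, then $\psi_X=\Psi_X$.
\end{thm}

Let $Y$ be a closed, oriented 3-dimensional submanifold of the interior of $X$. Cutting along $Y$ gives a manifold $X^\circ$ with boundary $Y\sqcup-Y\sqcup\partial X$. Choose a complement $N\subset H^1(X^\circ;\R)$ to the image of $H^1(X;\R)$, and put
\[
f:\Pic(X)\times N\longrightarrow\Pic(X^\circ),\qquad f(z,\nu)=z|_{X^\circ}+\nu .
\]
A morphism over $Z\times N$ with compact support, between objects pulled back from $Z$, is the same as a morphism over $Z$ whose source is suspended by $N$. We denote this correspondence by $\int_N$.

\begin{thm}\label{t:glue}
There is a morphism with compact support
\[
\eta:\Sigma^{\xi_\eta}f^*\SWF(Y\sqcup-Y\sqcup\partial X)\longrightarrow\SWF(\partial X),
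\]
which depends only on the 3-manifolds and the framed families on them, and a canonical isomorphism $N+\xi_\eta+f^*\xi_{X^\circ}\cong\xi_X$, such that
\[
\psi_X=\int_N\eta\circ f^*\psi_{X^\circ}\qquad\text{in }\fC(\Pic(X)).
\]
In particular, for every decomposition $X=X_1\cup_YX_2$ of a closed spin-c 4-manifold,
\[
\Psi_X=\int_N\eta\circ f^*(\psi_{X_1}\wedge\psi_{X_2}).
\]
\end{thm}

The pairing $\eta$ is a duality (Corollary \ref{c:dual}). Theorem \ref{t:glue} is a special case of a composition law for arbitrary cobordisms (Proposition \ref{p:comp}), and the homological condition of \cite{KLS2} is the case of that law in which no integration is needed. In general the integration is essential: the restriction of $\eta\circ f^*\psi_{X^\circ}$ to $\nu=0$ factors through the inclusion $S^0\to S^N$, so it vanishes whenever $N\neq0$.

Several ideas come from earlier work. Direct systems are used in \cite{KLS1}, spectral sections in \cite{Sas,SS}, the flux condition in \cite{Kha}, and the shrinking of a neck in \cite{Man2}. Our finite dimensional models are variants of Benci's index pair \cite{Ben}, handled through proper partial maps as in \cite{Mor}. Unlike these gauge theoretic papers, we use the 4-dimensional Coulomb gauge on cylinders, so that gluing is just the matching of boundary values. For $b_1(Y)>0$ we do not compare $\SWF(Y)$ with the objects of \cite{Sas,KLS1,SS} or with monopole Floer homology.

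\section{Stable category and finite dimensional approximation}\label{s:cat}

\subsection{The stable category}
The group $U(1)$ acts trivially on $Z$. All maps are equivariant and preserve fibers. A vector bundle is the sum of a real bundle with the trivial action and a complex bundle with the standard action.

Let $E,E'$ be locally compact, separable, metrizable $U(1)$-spaces over $Z$. A \emph{partial map} from $E$ to $E'$ is a proper map from an open invariant subset of $E$ to $E'$. This is the same as a pointed map $E^+\to E'^+$ of fiberwise one-point compactifications. The Spanier-Whitehead category $\fC_0(Z)$ has objects $\Sigma^\xi E^+$, where $\xi=\xi_0-\xi_1$ is a virtual bundle on $Z$. The morphisms $\Sigma^\xi E^+\to\Sigma^{\xi'}E'^+$ form the colimit, over bundles $U$, of the sets of homotopy classes of partial maps
\[
E\times_Z(\xi_0\oplus\xi_1'\oplus U)\longrightarrow E'\times_Z(\xi_0'\oplus\xi_1\oplus U).
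\]
We put $S^\xi=\Sigma^\xi Z^+$. An object of $\fC(Z)$ is a sequence $J_1\to J_2\to\cdots$ in $\fC_0(Z)$, and the set of morphisms is $\lim_i\operatorname{colim}_j\operatorname{Hom}(J_i,J'_j)$.

Let $B$ be a closed ball in a real vector space $N$. A morphism $\Sigma^\xi E^+\to J'$ over $Z\times B$ \emph{with support in $B$} is a morphism defined after deleting from $E$ the points over $\partial B$. We identify it with its extensions, with the same domain, over larger balls. A morphism of sequences over $Z\times N$ \emph{with compact support} is a compatible system of such morphisms, one on each term of the source. Suppose that the source $J$ and the target $J'$ are pulled back from $Z$. Since $B$ is compact, forgetting the $B$-coordinate in the target identifies morphisms with support in $B$ with morphisms $\Sigma^NJ\to J'$ over $Z$. This defines $\int_N$.

\subsection{Finite dimensional approximation}
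Let $(\bar E,\partial E)$ and $(\bar E',\partial E')$ be compact pairs over $Z$. Put $E=\bar E\setminus\partial E$ and $E'=\bar E'\setminus\partial E'$.

\begin{dfn}
A \emph{datum} from $E$ to $E'$ consists of a family of Fredholm operators $\cL:\bE\to\bF$ between Hilbert bundles over $Z$, closed bounded invariant sets $\cD_0\subset\cD\subset\bar E\times_Z\bE$, a map $\cC:\cD\to\bF$ with relatively compact image, and a map $e:\cD\to\bar E'$. We require that $O=e^{-1}(E')\setminus\cD_0$ be an open subset of $E\times_Z\bE$, and that $F=\cL+\cC$ have no zero in $\cD_0$.
\end{dfn}

The following is the construction of \cite{BF} with parameters.

\begin{lem}\label{l:datum}
A datum determines a morphism $\Sigma^{\ind\cL}E^+\to E'^+$, with the following properties.
\begin{itemize}
\item[(a)] Homotopic data give the same morphism, the index bundles being identified by the homotopy.
\item[(b)] Data which have the same zeros and coincide near them give the same morphism.
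\item[(c)] If one component of $F$ is a surjective linear map on $\bE$, we may drop it and restrict to its kernel.
\item[(d)] The composite of the morphisms of two data is the morphism of the datum $(F_1,F_2)$ obtained by substituting $e_1$ into the second datum.
\end{itemize}
\end{lem}

\begin{proof}
The map $F$ is proper on $\cD$, so $|F|\ge3\epsilon$ on $\cD_0$ for some $\epsilon>0$. Take a finite rank subbundle $U\subset\bF$ transverse to $\cL$ with $|(1-\pi_U)\cC|<\epsilon$. Put $U'=\cL^{-1}U$ and $F_U=\cL+\pi_U\cC$. Then
\[
(F_U,e):\{x\in O\cap(E\times_ZU'):|F_U(x)|<\epsilon\}\longrightarrow\{u\in U:|u|<\epsilon\}\times_ZE'
\]
has open domain. It is proper, because its domain is the full preimage of its target in the compact set $\cD\cap(\bar E\times_ZU')$. This defines the morphism.

If $U\subset U_1$, deform $\pi_{U_1}\cC$ linearly to $\pi_U\cC$ and write $U_1'=U'\oplus U''$. The maps
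\[
\bigl(\pi_UF_U(x'+\sigma x''),\ (1-\pi_U)\cL x'',\ e(x'+\sigma x'')\bigr),\qquad \sigma\in[0,1],
\]
defined where $x'+\sigma x''\in O$, deform the map for $U_1$ to a suspension of the map for $U$. So the morphism is well defined. Applying the construction over $Z\times[0,1]$ gives (a). For (b), note that $\{|F|\le2\epsilon\}$ lies in any given neighborhood of the zeros if $\epsilon$ is small. For (c), choose $U$ inside the remaining components. For (d), use $U_1\oplus U_2$.
\end{proof}

\section{Models for the Seiberg-Witten-Floer stable homotopy type}\label{s:model}

\subsection{The equations on a cylinder}
A \emph{family} $\Lambda$ on a manifold $M$ over $Z$ is a Hermitian line bundle on $Z\times M$ with flat connections along $M$. We require that, locally in $Z$, it be the trivial bundle with connections $d+\alpha_z$, where $\alpha_z$ is a continuous family of closed forms. All forms are imaginary valued, and we identify $H^1(M;i\R)$ with $H^1(M)=H^1(M;\R)$. The Poincar\'e family over $\Pic(M)$ is normalized at one point in each component of $M$.

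Fix a metric and a spin-c connection $A_0$ on $Y$. Let $H$ be the space of harmonic 1-forms. For a family on $Y$ we take $\alpha_z\in H$. For $\delta:Z\to H$, the family $\Lambda+\delta$ is obtained by adding $\delta$ to the connections.

Let $V$ be the Hilbert bundle over $Z$ of triples $y=(b,\beta,\phi)$ of class $L^2_{7/8}$, where $b$ is a 1-form, $\beta$ is a function with mean zero on each component, and $\phi$ is a section of $\bS\otimes\Lambda$. On $\R\times Y$ consider the configuration $(A_0+b+\beta\,dt,\phi)$. In the conventions of \cite{KM}, the Seiberg-Witten equations together with the gauge condition $d^*(b+\beta\,dt)=0$ read
\begin{equation}\label{e:flow}
y'+ly+c(y)=0,
\end{equation}
where
\[
ly=(*db-d\beta,\,-d^*b,\,D\phi),\qquad c(y)=(\tfrac12*F_{A_0^t}+q(\phi),\,0,\,b\cdot\phi+\beta\phi).
\]
The operator $l$ is self-adjoint and elliptic, and its kernel on forms is $H$. The map $c$ is a polynomial of degree two from $L^4$ to $L^2$. We will use the embeddings $L^2_{3/4}(Y)\subset L^4$ and $L^2_{7/8}(Y)\subset L^{24/5}$.

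Write $h(y)\in H$ for the harmonic part of $b$, and put $y^\perp=y-h(y)=(\omega,\phi)$. Let $n(y)$ be the largest of the $L^2$ and $L^4$ norms of $y^\perp$ on the components of $Y$. This quantity is unchanged by harmonic gauge transformations, and by moving a harmonic form from $b$ into the family. The norm $|h|$ is also a maximum over components.

\begin{lem}\label{l:cyl}
There are $C_Y,\kappa>0$, depending only on the metric and $A_0$, with the following property. Let $y$ solve \eqref{e:flow} on one component of $(t_0,t_1)\times Y$, where $t_1-t_0\ge2$. Put
\[
m_i=\sup_{|t-t_i|<1}\|\phi(t)\|_{L^4}^2,\qquad M_i=m_i+\limsup_{t\to t_i}\|\omega(t)\|_{L^2}.
\]
Then for $t_0+2\le t\le t_1-2$,
\[
n(y(t))\le C_Y\bigl(1+M_0e^{-\kappa(t-t_0)}+M_1e^{-\kappa(t_1-t)}\bigr).
\]
If $y$ is smooth up to $t_0$, the negative spectral part of $\omega(t_0)$ has $L^2_{1/2}$ norm at most $C_Y(1+m_0+M_1e^{-\kappa(t_1-t_0)})$. The symmetric statement holds at $t_1$.
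\end{lem}

\begin{proof}
For a solution on any 4-manifold, the Weitzenb\"ock formula gives $\Delta|\phi|^2+c_0|\phi|^4\le C|\phi|^2$, where $c_0>0$ and $C$ depends on the scalar curvature. Let $\zeta$ be a compactly supported function. At a positive maximum of $\zeta^2|\phi|^2$ we get
\[
0\le\zeta^2\Delta|\phi|^2+C_\zeta|\phi|^2\le-c_0\zeta^2|\phi|^4+C'_\zeta|\phi|^2 .
\]
So $|\phi|$ is bounded at every interior point in terms of the nearby geometry alone. (This is the Keller-Osserman argument.) In particular $|\phi|\le C$ on $[t_0+1,t_1-1]\times Y$.

Now $\omega'+l\omega=-(\frac12*F_{A_0^t}+q(\phi))^\perp$, and $l$ is invertible on the space containing $\omega$. For $\kappa$ smaller than its spectral gap, $e^{-t|l|}:L^2\to L^2_{3/4}$ has norm at most $Ct^{-3/4}e^{-\kappa t}$ there. Both estimates follow from Duhamel's formula, integrating the positive part forward from $t_0$ and the negative part backward from $t_1$.
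\end{proof}

We fix $R\ge C_Y+4$ and $T\ge2$ with $C_Y(R+R^2)e^{-\kappa T}\le1$. Thus an end near which $n\le R$ contributes at most $1$ to the estimate at distance $\ge T$.

\subsection{Spectral sections}
A \emph{framing} of $\Lambda$ is a spectral section in the sense of \cite{MP}. This is a norm continuous family $P$ of $L^2$-orthogonal projections on spinors which, for some $\lambda_0$, is $1$ on eigenvectors with eigenvalue $<-\lambda_0$ and $0$ on those with eigenvalue $>\lambda_0$. It exists if and only if the index of the family vanishes in $K^1(Z)$ \cite[Proposition 1]{MP}. If $Y$ is disconnected, $P$ may mix the components. We extend $P$ to $V$ by the projection to the negative eigenspaces on forms, and put $P^\perp=1-P$. We use the same letter for a projection and its image.

Fix an even function $\chi:\R\to[0,1]$ which is smooth, equal to $1$ on $[-\frac14,\frac14]$, and supported in $[-\frac12,\frac12]$.

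\begin{lem}\label{l:Q}
For each $\mu>\lambda_0$ there are subbundles $Q^-\subset P$ and $Q^+\subset P^\perp$ such that $Q^\pm$ lies in the span of the eigenvectors with $\pm\lambda>\mu$ and contains all eigenvectors with $\pm\lambda$ sufficiently large.
\end{lem}

\begin{proof}
On forms take the eigenspaces. On spinors let $\theta$ be a compactly supported continuous function equal to $1$ on $[-\mu,\mu]$. As $\theta(l)$ is a continuous family of compact operators, there is a finite rank subbundle $U\subset P$ such that $\theta(l)$ has norm $<\frac12$ on $P\ominus U$. Applying $\chi(l/\mu')$ with $\mu'$ large, we may assume that $U$ lies in a bounded range of eigenspaces. Put $Q^-=(1-\theta(l))(P\ominus U)$. The construction of $Q^+$ is the same.
\end{proof}

\subsection{Stages}
A \emph{stage} is a quadruple $\bs=(\rho,\mu,Q^+,Q^-)$, with $\rho\ge1$ and $\mu,Q^\pm$ as in Lemma \ref{l:Q}. Its \emph{mesh} is
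\[
\epsilon(\bs)=(1+\rho)^4\mu^{-1/16}.
\]
Let $V_\bs$ be the $L^2$-orthogonal complement of $Q^+\oplus Q^-$. It is a finite rank bundle. Let $\pi$ be the projection to it, and put $V_\bs^-=V_\bs\cap P$ and $K=\chi(l/\mu)$.

An \emph{approximate trajectory} is a continuous path $\gamma:[0,\tau]\to V$ in a fiber with
\[
\gamma'+l\gamma+Kc(K\gamma)=0.
\]
It is \emph{reduced} if $Q^+\gamma(0)=0$ and $Q^-\gamma(\tau)=0$. If $w\in Q^+$ and $v\in Q^-$, the \emph{tails} $e^{-tl}w$ and $e^{(\tau-t)l}v$ lie in $\ker K$. Adding them to $\gamma$ therefore gives another approximate trajectory.

\begin{lem}\label{l:red}
A reduced trajectory is determined by $\tau$ and $\pi\gamma(0)$. It exists for an open set of $(\tau,\pi\gamma(0))\in[0,\infty)\times V_\bs$, and depends continuously on them.
\end{lem}

\begin{proof}
Locally in $Z$, choose $\mu_1\in(\mu/2,\mu)$ such that $\pm\mu_1$ are not eigenvalues, and split $V=V^<\oplus V^0\oplus V^>$ at $\pm\mu_1$. On $V^0\subset V_\bs$ we have an ordinary differential equation. The $V^>$-component is $e^{-tl}w$ with $w\in V^>\cap V_\bs$. The $V^<$-component is $e^{(\tau-t)l}v$ with $v\in V^<\cap V_\bs$, and $v\mapsto\pi e^{\tau l}v$ is positive definite on this finite dimensional space.
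\end{proof}

Let $n_\bs(y)$ be the largest of $\|y^\perp\|_{L^2}$ and $\|Ky^\perp\|_{L^4}$ on the components of $Y$.

\begin{dfn}
Let $\bar E_\bs$ be the compact space of reduced trajectories $\gamma$ on $[0,2T]$ with $|h(\gamma(0))|\le\rho$ and $n_\bs(\gamma(t))\le R$ for all $t$. Let $\partial E_\bs$ consist of those with $n_\bs(\gamma(t))=R$ for some $t\in[T,2T]$. We put
\[
J_\bs=\Sigma^{-V_\bs^-}E_\bs^+\in\fC_0(Z).
\]
\end{dfn}

The object $\SWF(Y)$ will be a sequence of such $J_\bs$. Its structure maps are the relative invariants of a cylinder, so we complete the definition in Section \ref{ss:swf}.

The harmonic part of a trajectory can be as large as $\rho$. The next lemma shows that the approximation is still uniformly good after recentering.

\begin{lem}\label{l:frame}
Let $k\in H$ with $|k|\le C(1+\rho)$. Let $m$ be Clifford multiplication by $k$ on spinors, so that $l_0=l-m$ is the operator of $\Lambda-k$. If $\gamma$ is an approximate trajectory, then $\hat y=\gamma+k$ satisfies
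\begin{equation}\label{e:frame}
\hat y'+l_0\hat y+Kc(K\hat y)+(m-KmK)\hat y=0 .
\end{equation}
In the Sobolev norms defined by $l_0$, the operators
\[
m-KmK,\ 1-K:L^2\to L^2_{-1/16}\qquad\text{and}\qquad 1-K:L^2_{7/8}\to L^4
\]
have norm at most $C'\epsilon(\bs)$, where $C'$ depends only on $C$, the metric and $A_0$.
\end{lem}

\begin{proof}
The equation follows from $c(y+k)=c(y)+my$ and $Kk=k$. For $|s|\le1$, the $L^2_s$ norms of $l$ and $l_0$ are equivalent with constant $O(1+|k|)$, and $m$ has norm $O(|k|)$ for those of $l_0$. In the norms of $l$ we have $\|K\|\le1$, and $1-K:L^2_s\to L^2_{s-\theta}$ has norm $O(\mu^{-\theta})$. Now write $m-KmK=(1-K)m+Km(1-K)$ and use $L^2_{3/4}\subset L^4$. The embedding constant is uniform because $\Pic(Y)$ is compact.
\end{proof}

\section{Relative invariant}\label{s:rel}

Let $W$ be a compact spin-c cobordism from $Y_0$ to $Y_1$. None of these manifolds need be connected, and $Y_0,Y_1$ may be empty. Fix a metric and a spin-c connection $\hat A$ on $W$ which are products near the boundary. Let $W_\infty$ be $W$ with infinite cylinders attached, and put
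\[
H^1_0(W)=\ker\bigl(H^1(W)\to H^1(Y_0)\bigr).
\]

\subsection{Slices}
Let $\Xi$ be a finite dimensional space of smooth functions, supported in the interior of $W$ and with integral zero on each component. Let $\Omega_\Xi$ be the space of 1-forms $a$ of class $L^2_{11/8}$ such that $d^*a\in\Xi$ and the flux of $a$ through each boundary component is zero. Let $\cZ_\Xi\subset\Omega_\Xi$ consist of the forms which extend to bounded closed forms on $W_\infty$ with $d^*a\in\Xi$. We use two standard facts of Hodge theory on $W_\infty$ (cf.\ \cite{APS}).
\begin{itemize}
\item[(H1)] The map $\cZ_\Xi\to\Xi\oplus H^1(W)$, $a\mapsto(d^*a,[a])$, is an isomorphism.
\item[(H2)] If $a\in\Omega_\Xi$, $d^+a=0$, and the boundary value of $a$ has no component in the modes of $l$ which grow along the ends, then $a\in\cZ_\Xi$.
\end{itemize}
The first expresses the solvability of $\Delta u=\xi$ with $u$ bounded and of zero flux. For the second, $a$ extends to $W_\infty$ and converges exponentially to harmonic forms, so $da=0$ by Stokes' theorem.

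Let $\cZ^0_\Xi\subset\cZ_\Xi$ be the subspace with $[a]\in H^1_0(W)$.

\begin{dfn}
A \emph{slice} is a complement $\bA$ of $\cZ_\Xi^0$ in $\Omega_\Xi$, for some $\Xi$, with two properties. It is defined by finitely many $L^2$-orthogonality conditions, and each form in $N_\bA=\bA\cap\cZ_\Xi$ is, near $\partial W$, the pull-back of a harmonic form on $\partial W$.
\end{dfn}

The space $N_\bA$ injects into $H^1(Y_0)$. Let $\bA^\circ$ be its $L^2$-orthogonal complement in $\bA$, so that $\bA^\circ\cap\cZ_\Xi=0$. By (H1), a slice remains a slice when $\Xi$ is enlarged. One slice is the graph of a linear map from another to $\cZ^0_\Xi$, and scaling this map gives a path of slices. So the \emph{geometric data} (metric, connection, slice) with given restriction to the boundary can be deformed into each other, canonically up to homotopy.

To construct slices, choose a linear map $\alpha$ which assigns to each class in $H^1(W)$ a closed representative that is the pull-back of a harmonic form near $\partial W$. Choose also an $L^2$-continuous linear map $p$ from 1-forms to $H^1(W)$ with $p(a)=[a]$ for closed $a$. For a subspace $M\subset H^1(W)$, put
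\[
\bA(M)=\{a:\ a\text{ has zero fluxes},\ p(a)\in M,\ d^*(a-\alpha p(a))=0\}.
\]
If $M$ is complementary to $H^1_0(W)$, this is a slice by (H1), with $\Xi=d^*\alpha H^1(W)$ and $N_\bA=\alpha(M)$. We call it \emph{standard}.

We will attach cylinders of length at least $L$ to all boundary components. Call the result $W^+$, and call $W$ its core. The slice extends to $W^+$ by requiring $a|_W\in\bA$, and $d^*a=0$ on the cylinders. For a family $\Lambda$ on $W$ over $Z$, put
\[
\bE_W=\bA\oplus L^2_{11/8}(W^+;\bS^+\otimes\Lambda),\qquad
\bF_W=L^2_{3/8}\bigl(W^+;i\Lambda^+T^*W^+\oplus(\bS^-\otimes\Lambda)\bigr).
\]
The Seiberg-Witten map of $x=(a,\Phi)$ is
\[
SW(x)=\bigl(\tfrac12F^+_{\hat A^t}+d^+a-q(\Phi),\ D_{\hat A+a}\Phi\bigr)=\hat lx+\hat c(x),
\]
where $\hat l=d^+\oplus D_{\hat A}$. The map $\hat c$ is compact, since products of $L^2_{11/8}$ functions lie in $L^2_{3/4}$. Write $a=\nu+a^\circ$ with $\nu\in N_\bA$ and $a^\circ\in\bA^\circ$. Let $\|x\|$ be the $L^2_{11/8}$ norm of $(a^\circ,\Phi)$, defined using the connection $\hat A+\nu$ and maximized over components.

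Give $Y_i$ a framed family of the form $\Lambda|_{Y_i}+\delta_i$, with $\delta_i:Z\to H$. Let $r_ix\in V$ be the full boundary value of $x$, including the normal component, and put $y_i(x)=r_ix-\delta_i$. The operators
\[
\cL_W=(\hat l,\ P^\perp r_0,\ Pr_1)
\]
are Fredholm, because $P$ differs from the negative spectral projection by a compact operator (see \cite[\S17]{KM}; fractional exponents follow by interpolation). Put $\xi_W=\ind\cL_W$. The real part of $\cL_W$ is injective by (H2). By the usual computation \cite{APS}, its cokernel has dimension $b^+(W)+\dim\operatorname{coker}(H^1(W)\to H^1(Y_0))$.

\begin{lem}\label{l:bdry}
The maps $r_i:\bE_W\to V$ are surjective. There are bounded operators $G_i$ on $\bF_W$ such that $Pr_0-G_0\hat l$ and $P^\perp r_1-G_1\hat l$ are compact. Consequently
\[
o_0(x)=Py_0(x)-G_0SW(x),\qquad o_1(x)=P^\perp y_1(x)-G_1SW(x)
\]
are compact maps, which agree on solutions with $Py_0$ and $P^\perp y_1$.
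\end{lem}

\begin{proof}
Let $\theta(t)$ be a path of 1-forms on $Y_i$ of class $L^2_{19/8}$, supported in the attached cylinder. Then $d^*(dt\wedge\theta)$ lies in $\bA$. Up to signs its boundary value is $(\theta'(0),d^*\theta(0))$, which is arbitrary by the trace theorem. Surjectivity on spinors is also the trace theorem.

On the collar $[-1,0]\times Y_1$ we have $\hat lx=x'+lx$. Let $\theta_+$ be a continuous function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\zeta(t)$ be equal to $1$ near $0$ and to $0$ near $-1$. Then
\[
\theta_+(l)r_1x=\int_{-1}^0e^{tl}\theta_+(l)\bigl(\zeta\,\hat lx+\zeta'x\bigr)\,dt .
\]
The first term is a bounded operator $L^2_{3/8}\to L^2_{7/8}$ applied to $\hat lx$. The second term is smoothing, and $P^\perp-\theta_+(l)$ is compact. The argument at $Y_0$ is the same.
\end{proof}

\subsection{A priori bounds}
Consider a manifold obtained from the core $W$ by attaching cylinders of two kinds, one at each boundary component. An \emph{inner} cylinder joins two components of $\partial W$ and has length at least $2L$. An \emph{outer} cylinder has length at least $L+2T$ and has one free end.

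\begin{lem}\label{l:apriori}
There is $L_0$, depending only on the geometric data of $W$, such that the following holds for $L\ge L_0$. Let $x$ be a smooth solution on such a manifold, for any flat twisting of $\hat A$. Suppose that its form part lies in $\bA$ on $W$, that $x$ satisfies \eqref{e:flow} on the cylinders, and that $n\le R$ within distance $2T$ of the free ends. Then:
\begin{enumerate}
\item $n\le R-2$ at all points of the cylinders which have distance $\ge L$ from $W$ and distance $\ge T$ from the free ends;
\item if $W^+$ is contained in the complement of the $2T$-neighborhoods of the free ends, then $\|x\|\le R_W$ on $W^+$, where $R_W$ depends only on the geometric data of $W^+$.
\end{enumerate}
The constants are uniform for compact families of geometric data.
\end{lem}

\begin{proof}
Move $\nu$ into the flat twisting, so that $a\in\bA^\circ$ on $W$. By the proof of Lemma \ref{l:cyl}, $|\Phi|$ and hence $|d^+a|$ are bounded at distance $\ge1$ from the free ends. Let $\Pi$ be the projection to the growing modes on $\partial W$. Then
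\[
\|a\|_{L^2_1(W)}\le C\bigl(\|d^+a\|_{L^2(W)}+\|\Pi ra\|_{L^2_{1/2}}\bigr)\qquad(a\in\bA^\circ).
\]
Indeed, this is the elliptic estimate with the extra term $\|a\|_{L^2}$, which also controls $d^*a\in\Xi$. The extra term can be dropped because there is no kernel, by (H2).

Let $m$ be the largest $L^2$ norm of $\omega$ on a component of $\partial W$. Lemma \ref{l:cyl} gives $\|\Pi ra\|_{L^2_{1/2}}\le C(1+me^{-\kappa L})$. Hence
\[
m\le C\|a\|_{L^2_1(W)}\le C'(1+me^{-\kappa L}),
\]
with $C'$ independent of $L$. For large $L$ we obtain $m\le2C'$. Increasing $L$, each end of a cylinder on $W$ contributes at most $1$ to the estimate of Lemma \ref{l:cyl} at distance $\ge L$. This proves (1).

On the cylinders, $\omega$ and the derivative of $h$ are now bounded. So $a$ is bounded in $L^2$ on a neighborhood of $W^+$, where $d^+a$, $d^*a$ and $\Phi$ are bounded pointwise. Interior elliptic estimates give (2). They are uniform in the twisting because $\Pic(W)$ is compact.
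\end{proof}

From now on $L\ge L_0$, and $R'>R_W+1$.

\subsection{Compactness}
A \emph{chain} consists of a solution $x\in\bE_W$ with $\|x\|\le R'$, a division of $\partial W^+$ into parts carrying framed families and stages, and an attachment at each part of one of the two kinds below. In both, $\gamma$ is a reduced trajectory with $n_\bs(\gamma(t))\le R$ and $|h(\gamma(0))|\le\rho$.
\begin{itemize}
\item An \emph{end}. Here $\gamma$ is defined on $[0,2T]$. At an outgoing part $y_1(x)-\gamma(0)\in Q^+$, and at an incoming part $y_0(x)-\gamma(2T)\in Q^-$.
\item A \emph{neck} from an outgoing part to an incoming part with the same framed family and stage. Here $\gamma$ is defined on $[0,\tau]$ with $0\le\tau\le2T$, and the two boundary values of $x$ are
\begin{equation}\label{e:neck}
y^{\rm out}=\gamma(0)+w+\sigma e^{\tau l}v,\qquad y^{\rm in}=\gamma(\tau)+v+\sigma e^{-\tau l}w
\end{equation}
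for some $w\in Q^+$, $v\in Q^-$ and $\sigma\in[0,1]$. We require $\sigma=1$ unless $\tau=2T$. If $\tau=0$, then \eqref{e:neck} says that $y^{\rm out}=y^{\rm in}$, and we do not require the bound on $n_\bs$.
\end{itemize}
The derivative of $h(\gamma)$ is bounded in terms of $R$, and tails have no harmonic part. So every chain satisfies
\begin{equation}\label{e:harm}
\bigl|h(y_i(x))-\nu|_{Y_i}+\delta_i\bigr|\le C,\qquad|h(\gamma(t))-h(\gamma(0))|\le C,
\end{equation}
where $C$ depends only on the geometric data, $R$, $T$ and $R'$.

\begin{prop}\label{p:cpt}
Given a compact family of geometric data and $R'$, there is $\epsilon_0>0$ with the following property. In any chain whose stages have mesh $<\epsilon_0$, we have $\|x\|<R_W+1$, and $n_\bs(\gamma(t))<R$ on every neck and on the closed half of every end adjacent to $W^+$. The number $\epsilon_0$ does not depend on $Z$, the framed families or the shifts $\delta_i$.
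\end{prop}

\begin{proof}
Suppose that we have counterexamples $x_j$ with meshes tending to zero. We pass to subsequences freely. Move $\nu_j$ into the flat connection. After gauge transformations which are harmonic on the boundary, the flat connections on $W^+$ converge and $x_j$ is bounded in $L^2_{11/8}$. By \eqref{e:harm}, the connections on the two sides of a neck differ by bounded harmonic forms, and we may assume that these converge too.

On an end or a neck, let $l_0$ be the operator of the limiting connection. The connection used by the stage differs from this one by a form $k_j$, and $|k_j|\le C(1+\rho_j)$ by \eqref{e:harm}. Put
\[
\hat y_j=\gamma_j+e^{-tl}w_j+e^{(\tau_j-t)l}v_j+k_j,
\]
where $w_j$ and $v_j$ are the $Q^+$ and $Q^-$ components of the adjacent boundary values of $x_j$. The tail belonging to a free end is omitted. The tails are bounded in $L^2$. Hence $\hat y_j$ is bounded in $L^2$, and if $\tau_j>0$ then $K\hat y_j$ is bounded in $L^4$. The boundary values of $\hat y_j$ and $x_j$ agree, except for the terms $(1-\sigma_j)e^{2Tl}v_j$ and $(1-\sigma_j)e^{-2Tl}w_j$. These tend to zero in $V$, since they involve only eigenvalues beyond $\pm\mu_j$.

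By Lemma \ref{l:frame}, $\hat y_j'+l_0\hat y_j+\theta_j=0$ with $\theta_j$ bounded in $L^2_{-1/16}$, uniformly in $t$. Let $\Pi^+$ and $\Pi^-$ be the non-negative and negative spectral projections of $l_0$. Then
\begin{align*}
\hat y_j(t)={}&e^{-tl_0}\Pi^+\hat y_j(0)+e^{(\tau_j-t)l_0}\Pi^-\hat y_j(\tau_j)\\
&-\int_0^te^{(s-t)l_0}\Pi^+\theta_j\,ds+\int_t^{\tau_j}e^{(s-t)l_0}\Pi^-\theta_j\,ds .
\end{align*}
The operator $e^{-t|l_0|}:L^2_{-1/16}\to L^2_{29/32}$ has norm $O(t^{-31/32})$. So the integrals are bounded in $L^2_{29/32}$ and equicontinuous in $V$. At an endpoint adjacent to $W^+$, the value $\Pi^+\hat y_j(0)$ or $\Pi^-\hat y_j(\tau_j)$ is relatively compact in $V$ by Lemma \ref{l:bdry}. At a free endpoint it is bounded in $L^2$ and is smoothed by the exponential. Therefore $\hat y_j$ converges in $V$ to a path $\hat y$, uniformly on the necks (where $\tau_j\to\tau$) and locally uniformly away from the free ends.

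In particular the boundary values of $x_j$ converge. So does $\hat lx_j=-\hat c(x_j)$. By the elliptic estimate, $x_j$ converges in $L^2_{11/8}$.

Lemma \ref{l:frame} now gives $K\hat y_j\to\hat y$ in $L^4$ and $\theta_j\to c(\hat y)$ in $L^2_{-1/16}$. Since $Q^\pm=Q^\pm(1-K)$, it also shows that the tails tend to zero in $L^2$. Hence $n_{\bs_j}(\gamma_j(t))\to n(\hat y(t))$, with the same uniformity.

The limits fit together to a weak solution on $W^+$ with cylinders attached. It lies in $L^{24/5}_{\rm loc}$, and $24/5>4$, so it is smooth by elliptic regularity. Lemma \ref{l:apriori} applies to it and contradicts the choice of the $x_j$.
\end{proof}

\subsection{Definition of the morphism}\label{ss:mor}
Let $\bs_0,\bs_1$ be stages on $Y_0,Y_1$. For an empty 3-manifold we put $\bar E_\bs=E_\bs=Z$. The unknowns are $\gamma_0\in\bar E_{\bs_0}$, $x\in\bE_W$ and $u\in V^-_{\bs_1}$. Let $\gamma_1$ be the reduced trajectory on $[0,2T]$ with
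\[
\pi\gamma_1(0)=u+\pi P^\perp y_1(x).
\]
Put $e=\gamma_1$ and
\[
F=\Bigl(SW(x),\ P^\perp\bigl(y_0-\gamma_0(2T)\bigr),\ P\bigl(y_1-\gamma_1(0)\bigr),\ \pi P\bigl(\gamma_0(2T)-y_0\bigr)\Bigr).
\]
This is a compact perturbation of the sum of $\cL_W$ and the zero map $V^-_{\bs_1}\to V^-_{\bs_0}$. It vanishes exactly when $x$ is a solution with the two ends $\gamma_0,\gamma_1$ attached.

Let $\cD$ be the set where $\|x\|\le R'$, $|\nu|\le R''$, and $\gamma_1$ exists and lies in $\bar E_{\bs_1}$. Let $\cD_0\subset\cD$ be the set where at least one of the following holds:
\begin{gather*}
\gamma_0\in\partial E_{\bs_0},\qquad\|x\|=R',\qquad n_{\bs_1}(\gamma_1(t))=R\ \text{ for some }t\in[0,T],\\
|\nu|=R'',\qquad|h(\gamma_1(0))|=\rho_1 .
\end{gather*}
The set $e^{-1}(E_{\bs_1})\setminus\cD_0$ is defined by strict inequalities, so it is open in $E_{\bs_0}\times_Z(\bE_W\oplus V^-_{\bs_1})$ by Lemma \ref{l:red}.

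For small meshes, Proposition \ref{p:cpt} excludes zeros of the first three types. Since $N_\bA$ injects into $H^1(Y_0)$, the inequalities \eqref{e:harm} bound $\nu$, and then $h(\gamma_1(0))$, by a constant times $1+\rho_0+\sup|\delta_0|+\sup|\delta_1|$. We take $R''$ and $\rho_1$ larger than any value that \eqref{e:harm} allows, and then say that $\bs_1$ is \emph{late}. We have obtained a datum, and hence a morphism
\[
\psi_W:\Sigma^{\xi_W}J_{\bs_0}\longrightarrow J_{\bs_1}.
\]
The same argument applies to a compact family of choices. So by Lemma \ref{l:datum}(a), any two choices of $R'$, $R''$, the collar lengths and the geometric data give the same $\psi_W$, provided that the meshes are small enough and $\bs_1$ is late enough. We use this proviso throughout.

\section{Proof of gluing formula}

\subsection{Gluing of slices}
Let $W_1$ and $W_2$ be cobordisms from $Y_0$ to $Y_1$ and from $Y_1$ to $Y_2$, with standard slices $\bA_i(M_i)$. Put $W=W_1^+\cup_{Y_1}W_2^+$. We take the collars at $Y_0$ and $Y_2$ long enough for $W$ and for the deformations of its geometric data used below.

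Let $N\subset H^1_0(W_1)$ be a complement to the subspace of classes in $H^1_0(W_1)$ which extend over $W$. By the Mayer-Vietoris sequence,
\begin{equation}\label{e:inj}
N\oplus M_2\longrightarrow H^1(Y_1)\quad\text{is injective}.
\end{equation}
Recall that $L^2_{3/8}(W)$ is the direct sum of the corresponding spaces on the two pieces, and that $L^2_{11/8}(W)$ consists of the pairs with equal traces \cite{LM}.

\begin{lem}\label{l:slice}
The space $\bA=\{a:\ a|_{W_1^+}\in\bA_1(M_1\oplus N),\ a|_{W_2^+}\in\bA_2(M_2)\}$ is a slice for $W$. The space $N_\bA$ consists of the pairs in $\alpha_1(M_1\oplus N)\times\alpha_2(M_2)$ which agree on $Y_1$.
\end{lem}

\begin{proof}
Put $\Xi=\Xi_1\oplus\Xi_2$. Let $\mathcal F\subset\R^{\pi_0(Y_1)}$ be the space of flux vectors whose total over the boundary of each component of $W_1$ and of $W_2$ is zero. Define $\Theta:\Omega_\Xi\to\Xi\oplus\mathcal F$ by taking $d^*(a-\alpha_ip_ia)$ on the two pieces and the fluxes through $Y_1$. Then $\bA$ is defined by $p_1a\in M_1\oplus N$, $p_2a\in M_2$ and $\Theta a=0$.

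Let $\cZ'\subset\cZ^0_\Xi$ consist of the forms which are exact on both pieces. By (H1) and the Mayer-Vietoris sequence, $\dim\cZ'=\dim\Xi+\dim\mathcal F$. If $a\in\cZ'$ and $\Theta a=0$, then $a=du_i$ on the pieces, where the $u_i$ are bounded harmonic functions and $u_1-u_2$ is locally constant on $Y_1$. All fluxes vanish, so integration by parts gives $a=0$. Thus $\Theta|_{\cZ'}$ is an isomorphism.

Let $a\in\Omega_\Xi$. Subtracting an element of $\cZ^0_\Xi$, we can arrange $p_1a\in M_1\oplus N$, by the choice of $N$. Every class in $H^1_0(W_2)$ extends to a class on $W$ which vanishes on $W_1$. So we can also arrange $p_2a\in M_2$, and then $\Theta a=0$ by subtracting an element of $\cZ'$. Hence $\Omega_\Xi=\bA+\cZ_\Xi^0$.

If $a\in\bA\cap\cZ_\Xi$, the forms $\alpha_ip_ia$ agree on $Y_1$. Their union differs from $a$ by an element of $\cZ'\cap\ker\Theta=0$. This describes $N_\bA$. If moreover $a\in\cZ^0_\Xi$, then $p_1a$ lies in $N$ and extends over $W$, so $p_1a=0$. Then $p_2a\in M_2\cap H^1_0(W_2)=0$, and so $a=0$.
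\end{proof}

For $(\nu,x_1,x_2)\in N\oplus\bE_{W_1}\oplus\bE_{W_2}$, replace the two boundary conditions on $Y_1$ in $\cL_{W_1}\oplus\cL_{W_2}$ by
\begin{equation}\label{e:lin}
P(r_1x_1-\sigma r_0x_2),\qquad P^\perp\bigl(r_0x_2-\sigma(r_1x_1+\nu|_{Y_1})\bigr),\qquad\sigma\in[0,1].
\end{equation}
By Lemma \ref{l:bdry}, this changes the operator by a compact operator and an invertible row operation, so it remains Fredholm. At $\sigma=1$ the map \eqref{e:lin} is surjective, again by Lemma \ref{l:bdry}, and its kernel is $\bE_W$. We obtain an isomorphism
\begin{equation}\label{e:index}
N+\xi_{W_1}+\xi_{W_2}\cong\xi_W .
\end{equation}
When the spaces $N$ are zero, these isomorphisms are associative, as one sees by using two independent parameters $\sigma$.

\subsection{Composition}
Let $\Lambda$ be a family on $W$ over $Z$, and let $B\subset N$ be a ball. Over $Z\times B$, give $W_1$ the family $\Lambda+\alpha_1(\nu)$ and $W_2$ the family $\Lambda$. On $Y_0$ and $Y_2$ take framed families and stages $\bs_0,\bs_2$ pulled back from $Z$. On $Y_1$ take a framed family of the form $\Lambda|_{Y_1}+\nu|_{Y_1}+\delta$ with $\delta:Z\to H$, and a stage $\bs_1$ over $Z\times B$.

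How large $\rho_1$ must be for $\bs_1$ to be late does not depend on $B$. Once $\rho_1$ is chosen, \eqref{e:harm} and \eqref{e:inj} bound $\nu$ at the zeros of the datum of $W_2$. We take $B$ larger than this bound, so that $\psi_{W_2}$ has support in $B$. Finally we take $\bs_2$ late.

\begin{prop}\label{p:comp}
If the meshes are small enough, then under the isomorphism \eqref{e:index},
\[
\int_N\psi_{W_2}\circ\psi_{W_1}=\psi_W:\Sigma^{\xi_W}J_{\bs_0}\longrightarrow J_{\bs_2}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{l:datum}(d), the composite is given by a datum with unknowns $x_1,x_2$ and $u\in V^-_{\bs_1}$, together with those at $Y_0$ and $Y_2$. The equations and conditions at $Y_0$ and $Y_2$ are left unchanged in what follows. Write $y^{\rm out}=y_1(x_1)$ and $y^{\rm in}=y_0(x_2)$ for the boundary values on $Y_1$.

\emph{Step 1: shrinking the neck.} For $\tau\in[0,2T]$, let $\gamma$ be the reduced trajectory on $[0,\tau]$ with $\pi\gamma(0)=u+\pi P^\perp y^{\rm out}$. Put $w=Q^+o_1(x_1)$ and $v=Q^-o_0(x_2)$, with $o_i$ as in Lemma \ref{l:bdry}. At $Y_1$ use the three components
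\begin{equation}\label{e:hom}
P\bigl(y^{\rm out}-\gamma(0)-\sigma e^{\tau l}v\bigr),\quad
P^\perp\bigl(y^{\rm in}-\gamma(\tau)-\sigma e^{-\tau l}w\bigr),\quad
\pi P\bigl(\gamma(\tau)-y^{\rm in}\bigr).
\end{equation}
In the definition of $\cD$ impose $n_{\bs_1}(\gamma(t))\le R$ on $[0,\tau]$ and $|h(\gamma(0))|\le\rho_1$, and put the cases of equality into $\cD_0$. For $(\tau,\sigma)=(2T,0)$ this is the composite datum. We first increase $\sigma$ to $1$, and then decrease $\tau$ to $0$.

The maps $v,w$ are compact, and the exponentials are strongly continuous in $\tau$. So the linear part stays equal to $\cL_{W_1}\oplus\cL_{W_2}$, and the remainder is compact, jointly in all variables. At a zero we have $w=Q^+y^{\rm out}$ and $v=Q^-y^{\rm in}$, and the vanishing of \eqref{e:hom} is equivalent to \eqref{e:neck}. Thus the zeros are chains on $W_1^+\sqcup W_2^+$ with one neck.

Proposition \ref{p:cpt} shows that no zero attains the bounds $R$ or $R'$. The remaining conditions in $\cD_0$ concern harmonic parts, and are excluded by \eqref{e:harm}. Indeed, it bounds successively the $M_1$-component of $x_1$, then $h(\gamma)$, then $\nu$ and the $M_2$-component of $x_2$ by \eqref{e:inj}, and finally the harmonic part at $Y_2$. So we have a homotopy of data.

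\emph{Step 2: matching.} At $\tau=0$ we have $\gamma=u+\pi P^\perp y^{\rm out}$. Deform $w$ and $v$ linearly to $Q^+y^{\rm out}$ and $Q^-y^{\rm in}$. This does not change the zeros. Up to compact terms, the linear part moves along the homotopy \eqref{e:lin}.

The third component of \eqref{e:hom} is now $u-\pi Py^{\rm in}$, which is linear and surjective. We use Lemma \ref{l:datum}(c) to eliminate $u$. The first two components become
\[
P(y^{\rm out}-y^{\rm in}),\qquad P^\perp(y^{\rm in}-y^{\rm out}).
\]
By Proposition \ref{p:cpt}, \eqref{e:harm} and Lemma \ref{l:datum}(b), we may drop the conditions on $\gamma$. The datum then no longer involves $\bs_1$ or the framing on $Y_1$.

Applying $\int_N$ amounts to regarding $\nu$ as an unknown, which we add to $x_1$ as the form $\alpha_1(\nu)$. The map $y^{\rm out}-y^{\rm in}$ is linear and surjective, so we may eliminate it. What remains is the map $F$ of Section \ref{ss:mor} for $W$ with the slice of Lemma \ref{l:slice}. The identification of index bundles is \eqref{e:index}.

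\emph{Step 3: the domain.} Our domain is defined by bounds on $\|x_1\|$ and $\|x_2\|$, while that of $\psi_W$ is defined by a bound on $\|x\|$. If $\|x_1\|$ and $\|x_2\|$ are bounded and the boundary values match, then the components of $x_1$ and $x_2$ in $M_1\oplus N$ and $M_2$ agree on $Y_1$ up to a bounded error. They are therefore within bounded distance of $N_\bA$, and $\|x\|$ is bounded. Conversely, a bound on $\|x\|$ gives bounds on $\|x_1\|$ and $\|x_2\|$.

Apply Proposition \ref{p:cpt} with these larger bounds, once to $W$ and once to $W_1^+\sqcup W_2^+$ with a neck of length zero. Together with \eqref{e:harm}, it shows that the two domains contain the same zeros, and coincide near them. Lemma \ref{l:datum}(b) identifies our morphism with $\psi_W$ for the glued slice, and $\psi_W$ does not depend on the slice.
\end{proof}

\subsection{Definition of $\SWF(Y)$ and proof of Theorem \ref{t:rel}}\label{ss:swf}
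Let $\xi$ be the index bundle of the product cylinder with the same framed family at both ends. If $W_1$ or $W_2$ is a cylinder then $N=0$. In particular \eqref{e:index} gives $\xi+\xi\cong\xi$, and cancelling $\xi$ trivializes it. By associativity, gluing a cylinder to any $W$ then induces the identity of $\xi_W$.

\begin{dfn}
Choose stages $\bs_j$ with $\epsilon(\bs_j)\to0$ and $\rho_{j+1}/\rho_j\to\infty$. After discarding finitely many of them, the product cylinder defines morphisms $J_{\bs_i}\to J_{\bs_j}$ for $i<j$. These are closed under composition by Proposition \ref{p:comp}. We put
\[
\SWF(Y,\fc;\Lambda,P)=(J_{\bs_1}\to J_{\bs_2}\to\cdots)\in\fC(Z).
\]
\end{dfn}

Proposition \ref{p:comp}, applied to $W$ and a cylinder on either side, shows that the morphisms $\psi_W$ define a morphism $\Sigma^{\xi_W}\SWF(Y_0)\to\SWF(Y_1)$. The product cylinder induces the identity.

\begin{proof}[Proof of Theorem \ref{t:swf}(1) and (2)]
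Stages and data pull back under maps of $Z$. The product of two stages with the same $\rho$ and $\mu$ is a stage for the disjoint union. As all conditions are imposed componentwise, the spaces $E_\bs$ and the data of cobordisms are then products. This proves (1), and also the multiplicativity of $\psi_W$.

Given two sets of choices, take a cylinder whose metric and connection interpolate between them. The real part of its index bundle is zero. Its union with the reversed cylinder can be deformed to a product, so it induces an isomorphism by Proposition \ref{p:comp}. For the same reason these isomorphisms are compatible with composition. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rel}]
The index in $K^1(\Pic(X))$ of the family on $\partial X$ vanishes by cobordism invariance, so a framing exists (\cite{MP}; see also \cite[\S2.1]{SS}). Regard $X$ as a cobordism from $\emptyset$ to $\partial X$, and let $\psi_X$ be the morphism just defined. We have already shown that it is independent of choices and multiplicative.

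Let $X$ be closed, and take as slice the coexact forms. Then our datum is the monopole map of \cite{BF} on a large ball, but in a different Sobolev completion. Deform $\hat c$ linearly to $\chi(\hat l\hat l^*/\lambda)\hat c$. By elliptic bootstrapping, the zeros in the $L^2_{11/8}$ ball converge smoothly to solutions as $\lambda\to\infty$. So for large $\lambda$ this is a homotopy of data in both completions, with the same zeros. At its end the compact part takes values in a finite rank bundle $U$ of smooth sections. The two finite dimensional approximations defined by $U$ coincide near the zeros. Hence $\psi_X=\Psi_X$.
\end{proof}

\subsection{Proof of Theorem \ref{t:glue}}
For closed spin-c 3-manifolds $Y$ and $Y'$, put $Y_1=Y\sqcup-Y\sqcup Y'$. Regard
\[
U=([0,1]\times Y)\sqcup([0,1]\times Y')
\]
as a cobordism from $Y_1$ to $Y'$. Suppose that we are given the following:
\begin{itemize}
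\item a family on $Y$ and a framed family on $Y'$ over $Z$, which define a family $\Lambda$ on $U$;
\item a framed family $\Lambda'$ on $Y_1$ over a finite complex $Z'$;
\item a vector space $N$ and a linear map $N\to H^1(Y_1)$ which is injective modulo the image of $H^1(U)$;
\item a map $f:Z\times N\to Z'$ and an identification $f^*\Lambda'=\Lambda|_{Y_1}+\nu$.
\end{itemize}
For a stage $\bs$ of $\Lambda'$, the inequalities \eqref{e:harm} bound $\nu$ at the zeros of the datum of $U$ on $f^*J_\bs$. The threshold $\epsilon_0$ of Proposition \ref{p:cpt} does not depend on $\nu$. So $\psi_U$ is a morphism with support in a ball $B$.

These morphisms are compatible with the structure maps of $\SWF(Y_1)$. To see this, apply Proposition \ref{p:comp} over the base $Z\times B$ to a cylinder followed by $U$. The cylinder has the same shift at both ends, so by \eqref{e:harm} it changes harmonic parts by an amount bounded independently of $\nu$. Hence the homotopies in that proof have no zeros over $\partial B$ when $B$ is large. We obtain a morphism with compact support
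\[
\eta=\psi_U:\Sigma^{\xi_\eta}f^*\SWF(Y_1)\longrightarrow\SWF(Y'),\qquad\xi_\eta=\xi_U .
\]

Now let $Y'=\partial X$, $Z=\Pic(X)$ and $Z'=\Pic(X^\circ)$. Put $W_1=X^\circ$, regarded as a cobordism from $\emptyset$, and $W_2=U$. Their union is $X$ with cylinders inserted. Since $H^1_0(W_1)=H^1(X^\circ)$, the space $N$ of Theorem \ref{t:glue} is the space $N$ of Proposition \ref{p:comp}.

Let $\Lambda$ be the Poincar\'e family of $X$. Parallel transport along fixed paths trivializes it at the base points of $X^\circ$. This identifies $\Lambda|_{X^\circ}+\alpha_1(\nu)$ with the pull-back under $f$ of the Poincar\'e family of $X^\circ$. Hence $\psi_{W_1}=f^*\psi_{X^\circ}$, and Proposition \ref{p:comp} gives
\[
\psi_X=\int_N\eta\circ f^*\psi_{X^\circ}.
\]
The last assertion of the theorem follows from Theorem \ref{t:rel}. \qed

\subsection{Duality}
Let $(\Lambda,P)$ be a framed family on $Y$ over $Z$. Regard $I=[0,1]\times Y$ as a cobordism from $\emptyset$ to $-Y\sqcup Y$. Give it the product of $\Lambda$ and the Poincar\'e family, over $Z\times\Pic(Y)$, and frame the boundary. Pull $\psi_I$ back to $Z\times H$.

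\begin{cor}\label{c:dual}
Let $\eta$ pair the first two factors of $Y\sqcup-Y\sqcup Y$. Then
\[
\int_H\eta\circ(\id\wedge\psi_I)=\id_{\SWF(Y)} .
\]
\end{cor}

\begin{proof}
Apply Proposition \ref{p:comp} with $W_1$ the disjoint union of a cylinder and $I$, and $W_2=U$ with $Y'=Y$. Their union is a cylinder, and $N=H^1(I)=H$.
\end{proof}

For a rational homology sphere, this identity and the same identity for $-Y$ say that $\eta$ is an S-duality.

\subsection{Proof of Theorem \ref{t:swf}(3)}
Let $Y$ be a rational homology sphere and $Z$ a point. Take $A_0$ flat, let $P$ be the non-positive spectral projection, and let $Q^\pm$ be the eigenspaces beyond $\pm\mu$. Then reduced trajectories are the flow lines of $l+Kc(K\,\cdot)$ in $V_\bs$. Since $H=0$, every stage is late.

\emph{The index pair.} Put $\mathcal A=\{n_\bs\le R\}\subset V_\bs$. Apply the proof of Proposition \ref{p:cpt} to a trajectory with two free ends, using Lemma \ref{l:cyl}. It shows that for small mesh, a flow line which stays in $\mathcal A$ during $[0,2T]$ lies in the interior of $\mathcal A$ at time $T$. Hence $\gamma\mapsto\gamma(T)$ identifies $(\bar E_\bs,\partial E_\bs)$ with Benci's index pair \cite{Ben} for $\mathcal A$, and $E_\bs^+$ is the Conley index. Iterating Duhamel's formula also shows that such flow lines are bounded in every Sobolev norm away from their endpoints, uniformly in $\mu$.

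\emph{The structure maps.} We claim that the morphism $J_\bs\to J_\bs$ of a cylinder is an isomorphism for small mesh. By Proposition \ref{p:comp}, it follows that the structure maps are isomorphisms, so that $\SWF(Y)\cong J_\bs$.

Deform the nonlinear term on the cylinder linearly to $Kc(K\,\cdot)$. The operators $K$ are uniformly bounded on the Sobolev spaces of the cylinder and converge strongly to $1$, so the proof of Proposition \ref{p:cpt} applies to this homotopy. At its end, the zeros are the triples $(\gamma_0,x,\gamma_1)$ which form a single flow line. By that proof and the uniform bounds above, for large $R'$ the condition $\|x\|\le R'$ on such a flow line is equivalent to the condition that $x$ stay in $\mathcal A$.

Near the zeros, let $x_{\gamma_0}$ be the continuation of $\gamma_0$. In the nonlinear term, replace $x$ by $(1-\sigma)x+\sigma x_{\gamma_0}$. The zeros do not change, by uniqueness for ordinary differential equations. At $\sigma=1$, the map $F$ is an invertible linear operator applied to $(x,u)$, plus a function of $\gamma_0$. We translate the unknowns by the solution and apply Lemma \ref{l:datum}(c). Up to a linear automorphism, the morphism is therefore a time map of the semiflow on $\bar E_\bs/\partial E_\bs$. This is homotopic to the identity \cite[\S4]{Sal}, which proves the claim.

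\emph{The gauge.} Write $b=b_0+du$, with $b_0$ coclosed and $u$ of mean zero. Let $\zeta=\zeta(\phi)$ be the function of mean zero such that $d\zeta$ is the exact part of $q(\phi)$. For $\sigma\in[0,1]$ consider
\begin{gather*}
b_0'=-*db_0-q(\phi)+d\zeta,\qquad u'=\beta-\sigma\zeta,\qquad\beta'=\Delta u,\\
\phi'=-D_{A_0+b_0+\sigma du}\phi-\bigl(\sigma\beta+(1-\sigma^2)\zeta\bigr)\phi .
\end{gather*}
The linear part is always $l$. At $\sigma=1$ this is \eqref{e:flow}. At $\sigma=0$ it is the product of the Coulomb gauge flow of \cite{Man1} with a hyperbolic linear flow in $(u,\beta)$.

For every $\sigma$, a direct computation shows that $(b_0,e^{\sigma u}\phi)$ follows the Coulomb gauge flow. Bounded trajectories of that flow obey universal bounds \cite[Proposition 1]{Man1}, and $(u,\beta)$ solves a hyperbolic linear equation forced by $\zeta$. So bounded trajectories are bounded uniformly in $\sigma$. By the compactness argument of \cite[Proposition 3]{Man1}, a large Sobolev ball in $V_\bs$ is then an isolating neighborhood for all the approximate flows when $\mu$ is large. The same holds during a linear deformation of our cut-off of the nonlinear term to the one used there.

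At $\sigma=1$ this ball has the same invariant set as $\mathcal A$, by Lemma \ref{l:cyl} and the uniform bounds above. By continuation, $E_\bs^+$ is the Conley index of \cite{Man1} suspended by the negative eigenspace in the variables $(u,\beta)$. That suspension is cancelled by the corresponding summand of $V^-_\bs$. \qed

\begin{thebibliography}{99}

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. 77 (1975), 43--69.

\bibitem{BF} S. Bauer and M. Furuta, \emph{A stable cohomotopy refinement of Seiberg-Witten invariants. I}, Invent. Math. 155 (2004), 1--19.

\bibitem{Ben} V. Benci, \emph{A new approach to the Morse-Conley theory and some applications}, Ann. Mat. Pura Appl. 158 (1991), 231--305.

\bibitem{Dou} C. L. Douglas, \emph{Twisted parametrized stable homotopy theory}, arXiv:math/0508070.

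\bibitem{HM} A. Hedenlund and T. Moulinos, \emph{Twisted spectra revisited}, Algebr. Geom. Topol. 25 (2025), 5693--5754.

\bibitem{Kha} T. Khandhawit, \emph{A new gauge slice for the relative Bauer-Furuta invariants}, Geom. Topol. 19 (2015), 1631--1655.

\bibitem{KLS1} T. Khandhawit, J. Lin and H. Sasahira, \emph{Unfolded Seiberg-Witten Floer spectra, I: Definition and invariance}, Geom. Topol. 22 (2018), 2027--2114.

\bibitem{KLS2} T. Khandhawit, J. Lin and H. Sasahira, \emph{Unfolded Seiberg-Witten Floer spectra, II: Relative invariants and the gluing theorem}, arXiv:1809.09151.

\bibitem{KMa} P. B. Kronheimer and C. Manolescu, \emph{Periodic Floer pro-spectra from the Seiberg-Witten equations}, arXiv:math/0203243.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications. I}, Springer, 1972.

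\bibitem{Man1} C. Manolescu, \emph{Seiberg-Witten-Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. 7 (2003), 889--932, and errata.

\bibitem{Man2} C. Manolescu, \emph{A gluing theorem for the relative Bauer-Furuta invariants}, J. Differential Geom. 76 (2007), 117--153, and errata.

\bibitem{MP} R. B. Melrose and P. Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, J. Differential Geom. 46 (1997), 99--180.

\bibitem{Mor} Y. Morita, \emph{Conley index theory without index pairs. I: The point-set level theory}, arXiv:2109.10588.

\bibitem{Sal} D. Salamon, \emph{Connected simple systems and the Conley index of isolated invariant sets}, Trans. Amer. Math. Soc. 291 (1985), 1--41.

\bibitem{Sas} H. Sasahira, \emph{Gluing formula for the stable cohomotopy version of Seiberg-Witten invariants along 3-manifolds with $b_1>0$}, arXiv preprint, 2014.

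\bibitem{SS} H. Sasahira and M. Stoffregen, \emph{Seiberg-Witten Floer spectra for $b_1>0$}, Mem. Eur. Math. Soc. 17, 2025.

\end{thebibliography}

\end{document}
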